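\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On quadratic triangulations of polymatroids and of associahedra of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study regular unimodular flag triangulations of smooth lattice polytopes. We construct them for all lattice polytopes whose normal fan is the nested fan of a chordal graph, and for all Cayley sums of such polytopes. This proves the strongest form of Sturmfels' conjecture for every polarization of the corresponding toric varieties, among them the permutohedral and stellahedral varieties. In particular, the toric ideal of every strictly submodular polymatroid has a quadratic Gr\"obner basis with squarefree leading terms.
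\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ be a lattice polytope and let $I_P$ be the toric ideal of its lattice points. Many algebraic properties of $I_P$ can be read from triangulations of $P$. The best situation occurs when $P$ has a \emph{quadratic} triangulation, that is one which is regular, unimodular and flag. Then $P$ is normal, $I_P$ has a quadratic Gr\"obner basis with squarefree leading terms, and the toric ring is Koszul, see \cite{St96,HPPS}.

Oda asked whether smooth polytopes are normal. Sturmfels conjectured that the toric ideals of normal smooth polytopes are generated by quadrics, and suggested that they may have quadratic Gr\"obner bases \cite[Conjecture 2.9]{St97}. The following statement contains all of these, see \cite{HH26}.

\begin{con}\label{conj}
Every smooth lattice polytope has a quadratic triangulation.
\end{con}

It is open already in dimension three. It holds for polytopes whose facet normals are roots of type $A$ and for iterated chimneys \cite{LP,HPPS}. Corey and Payne verified it by computer for smooth reflexive polytopes of dimension at most nine \cite{CP}.

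A parallel question comes from White's conjecture on matroids. Herzog and Hibi \cite{HH02} asked whether the toric ideal of every discrete polymatroid has a quadratic Gr\"obner basis. Backman and Liu proved that every integral polymatroid base polytope has a regular unimodular triangulation \cite{BL}. However, the Fano matroid has no quadratic Gr\"obner basis, as was shown independently in \cite{DFMR} and \cite{BCLLM}. The result closest to ours is due to Backman and Santos \cite{BS}. They constructed quadratic triangulations of unimodular zonotopes, and in particular of the standard permutohedron.

The two questions meet in the permutohedral variety. Its nef line bundles correspond to integral submodular functions, and its ample line bundles to the strictly submodular ones. On $n$ elements these functions form, up to translations, a cone of dimension $2^n-n-1$, in which zonotopes occupy a subcone of dimension $\binom n2$. Our aim is to answer both questions in the whole interior of this cone.

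We work with a larger family. Each graph defines a smooth fan, the normal fan of its graph associahedron \cite{CD}. Complete graphs give permutohedra, stars give stellahedra and paths give associahedra. In Section \ref{sMain} we prove Conjecture \ref{conj} for \emph{every} lattice polytope whose normal fan comes from a chordal graph. We also prove it for Cayley sums and bundles of such polytopes (Theorem \ref{main} and Corollary \ref{cayley}). There is no restriction on the dimension or on the lengths of edges. In Section \ref{sPoly} we apply this to polymatroids. For arbitrary smooth polytopes the conjecture remains open.

The proof removes one vertex of the graph at a time, by slicing along the corresponding coordinate. Slicing by coordinates is also used in \cite{BL}, and cutting by hyperplanes and lifting triangulations along projections are standard tools \cite{BGT,HPPS}. The difficulty is that one slicing produces Cayley sums, and the summands of a Cayley sum change their shape at unrelated heights, so the next slicing does not give cells of the same kind. We first remove layers of lattice points along facets until these heights agree. This shortens some edges. The main point is a system of lower bounds on edge lengths (Definition \ref{dAdm}) that survives both operations.

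\section{Preliminaries}

\subsection{Quadratic triangulations}

All cells of subdivisions are lattice polytopes. We write $a_+=\max(a,0)$. The symbol $[\,\cdot\,]$ equals $1$ if the enclosed condition holds and $0$ otherwise.

\begin{df}\hskip 0pt
\begin{enumerate}
\item A lattice simplex is {\bf unimodular} if its edge vectors at a vertex extend to a basis of the lattice.
\item A subdivision of $P$ is {\bf regular} if its maximal cells are the domains of linearity of a convex piecewise affine function on $P$.
\item A subdivision is {\bf flag} if every set of lattice points, any two of which lie in a common cell, is contained in one cell.
\item A {\bf quadratic triangulation} is a regular flag subdivision into unimodular simplices.
\end{enumerate}
\end{df}

The Cayley sum of $P_1,\dots,P_m\subset\R^E$ is the convex hull of the polytopes $P_a\times\{e_a\}$ in $\R^E\times\R^m$.

\subsection{Graph associahedra}\label{ssGraph}

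Let $G$ be a connected graph on a set $E$ of $n$ vertices. For $S\subset E$ and $x\in\R^E$ we put $x(S)=\sum_{j\in S}x_j$. We write $S+j$ for $S\cup\{j\}$ and $S-j$ for $S\setminus\{j\}$. The components of $S$ are those of the induced subgraph.

\begin{df}
A {\bf tube} is a nonempty connected subset of $E$. Two tubes are {\bf compatible} if one contains the other, or if they are disjoint and no edge joins them. A {\bf tubing} is a set of pairwise compatible tubes which contains $E$. A tube is compatible with a tubing if it is compatible with all its members.
\end{df}

To a tubing $\tau$ one associates the cone spanned by the indicator vectors $\one_T$, $T\in\tau$, in $\R^E/\R\one_E$. These cones form a complete unimodular fan $\Sigma_G$, called the \emph{nested fan} \cite{CD,Po,Ze}. For a disconnected graph, $\Sigma_G$ is the product of the fans of its components.

Each tube of a tubing has at least one \emph{own} vertex, that is a vertex lying in no smaller tube of the tubing. Maximal tubings have $n$ tubes. A tubing with $n-1$ tubes is a \emph{wall}. In a wall exactly one tube $U$ has two own vertices $j,l$, and the components of $U-j-l$ belong to the wall. A wall lies in two maximal tubings. They are obtained by adding the component $T$ of $U-l$ containing $j$, or the component $T'$ of $U-j$ containing $l$. Thus $T\cup T'=U$, and $T\cap T'$ is the union of the components of $U-j-l$ adjacent to both $j$ and $l$. If the wall contains a tubing $\tau$, we call the unordered pair $(T,T')$ an \emph{exchange pair of $\tau$}.

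Let $f$ be a real function on tubes. We extend it to all subsets of $E$ by summing over components, so $f(\emptyset)=0$. We put
$$\delta_f(T,T')=f(T)+f(T')-f(T\cup T')-f(T\cap T').$$
For a tubing $\tau$ let $P(\tau,f)$ be the set of $x\in\R^E$ such that
$$x(T)=f(T)\ \text{ for }T\in\tau,\qquad x(T)\le f(T)\ \text{ for }T\text{ compatible with }\tau.$$

\begin{df}
The function $f$ is {\bf $\tau$-convex} if $\delta_f\ge0$ on all exchange pairs of $\tau$. It is {\bf strictly convex} if $\delta_f>0$ on all exchange pairs of $\{E\}$.
\end{df}

Both $P(\tau,f)$ and $\tau$-convexity depend only on the values of $f$ on tubes compatible with $\tau$. The numbers $\delta_f$ are the degrees of a toric divisor on invariant curves. The correspondence between nef divisors and polytopes \cite[Chapter 6]{CLS}, applied to the star of $\tau$, gives the following.

\begin{prop}\label{nef}
Let $f$ and $f_1,\dots,f_m$ be $\tau$-convex.
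\begin{enumerate}
\item $P(\tau,f)$ is a nonempty polytope. It is a lattice polytope if $f$ is integral.
\item For every tubing $\sigma\supset\tau$ the function $f$ is $\sigma$-convex, and $P(\sigma,f)$ is the face of $P(\tau,f)$ given by the equations $x(T)=f(T)$, $T\in\sigma$.
\item For $\lambda_a\ge0$ we have $P(\tau,\sum\lambda_af_a)=\sum\lambda_aP(\tau,f_a)$.
\end{enumerate}
Moreover, the lattice polytopes with normal fan $\Sigma_G$ are exactly the polytopes $P(\{E\},f)$ with $f$ integral and strictly convex.
\end{prop}

A graph is \emph{chordal} if it has no induced cycle of length at least four. A vertex is \emph{simplicial} if its neighbours form a clique. By a theorem of Dirac \cite{Di} every nonempty chordal graph has a simplicial vertex.

\section{First results and methods}

In this section $G$ is any connected graph.

\subsection{Cutting a subdivision}

All our refinements are obtained from the following lemma.

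\begin{lem}\label{cut}
Consider a regular flag subdivision of $P$ and a function $g$ on the lattice points of $P$. Suppose that on every maximal cell $\Gamma$ the function $g$ is the restriction of a finite sum $\gamma_\Gamma=\sum_k(a_k)_+$, with $a_k$ affine. Suppose also that the domains of linearity of each $\gamma_\Gamma$ on $\Gamma$ are lattice polytopes. Then these domains are the maximal cells of a regular flag subdivision of $P$.
\end{lem}

\begin{proof}
The function $\gamma_\Gamma$ is convex and its domains are lattice polytopes. So on each face of $\Gamma$ it is the lower convex hull of the values of $g$ on this face. Hence the functions $\gamma_\Gamma$ glue to a continuous function $\gamma$. Let $\psi$ be a convex function defining the given subdivision. For small $\varepsilon>0$ the function $\psi+\varepsilon\gamma$ is convex on each old cell and still bends strictly across each old interior facet. So it defines the required regular subdivision.

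Let $F$ be a set of lattice points, any two of which lie in a common new cell. Then $F$ lies in an old maximal cell $\Gamma$. The function $\gamma_\Gamma$ is affine on the segment between any two points of $F$, so no $a_k$ takes both a positive and a negative value on $F$. Therefore $\psi+\varepsilon\gamma$ is affine on $\conv F$, and $F$ lies in a new cell.
\end{proof}

\subsection{Pieces and peeling}

Let $P\subset\R^E\times\R^k$ be a lattice polytope. We denote the coordinates by $(x,z)$.

\begin{df}
A {\bf piece} is a triple $\alpha=(\tau_\alpha,f_\alpha,z_\alpha)$, where $\tau_\alpha$ is a tubing, $f_\alpha$ is integral and $\tau_\alpha$-convex, and $z_\alpha\in\Z^k$. The {\bf points} of $\alpha$ are the lattice points of $P(\tau_\alpha,f_\alpha)\times\{z_\alpha\}$.
\end{df}

\begin{df}\label{dStr}
A {\bf $G$-structure} on $P$ consists of a regular flag subdivision of $P$ and a finite set of pieces, such that every lattice point of $P$ is a point of exactly one piece and the pieces have no other points. Moreover, every maximal cell $\Gamma$ must have a {\bf description} $(\sigma,A)$. This is a set $A$ of these pieces and a tubing $\sigma$ containing $\tau_\alpha$ for all $\alpha\in A$, such that:
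\begin{enumerate}
\item $\Gamma$ is the convex hull of the polytopes $P(\sigma,f_\alpha)\times\{z_\alpha\}$, $\alpha\in A$;
\item the points $q_\alpha=((f_\alpha(T))_{T\in\sigma},z_\alpha)\in\Z^\sigma\times\Z^k$, $\alpha\in A$, are the distinct vertices of a unimodular simplex.
\end{enumerate}
\end{df}

The map $q_\sigma(x,z)=((x(T))_{T\in\sigma},z)$ sends $\Gamma$ onto this simplex. Hence its barycentric coordinates $\lambda_\alpha$ are affine functions on $\Gamma$. Put $f_\lambda=\sum\lambda_\alpha f_\alpha$ and $z_\lambda=\sum\lambda_\alpha z_\alpha$. By Proposition \ref{nef} the fibre of $\Gamma$ over $\lambda$ is
\begin{equation}\label{fibre}
P(\sigma,f_\lambda)\times\{z_\lambda\}.
\end{equation}
A lattice point of $\Gamma$ lies over some vertex $q_\alpha$, so it is a point of the piece $\alpha\in A$.

For a tube $S$ let $\chi_S$ be the function equal to $1$ on $S$ and to $0$ on all other tubes. The next operation separates one layer of lattice points from a piece.

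\begin{lem}\label{peel}
Let $\alpha=(\tau,f,z)$ be a piece of a $G$-structure. Let $S\notin\tau$ be a tube compatible with $\tau$, and suppose that $f-\chi_S$ is $\tau$-convex. Then there is a $G$-structure in which $\alpha$ is replaced by
$$\alpha^0=(\tau\cup\{S\},f,z)\quad\text{and}\quad\alpha^+=(\tau,f-\chi_S,z),$$
and the other pieces are unchanged.
\end{lem}

\begin{proof}
The points of $\alpha$ with $x(S)=f(S)$ are the points of $\alpha^0$. The remaining ones are the points of $\alpha^+$. We apply Lemma \ref{cut} to the indicator function $g$ of the points of $\alpha^0$. Let $\Gamma$ have a description $(\sigma,A)$. If $\alpha\notin A$, then $g=0$ on $\Gamma$ and nothing changes. For $\alpha\in A$ there are three cases.

1) $S\in\sigma$. Then $g=\lambda_\alpha$ on $\Gamma$. The cell is not cut, and we replace $\alpha$ by $\alpha^0$ in its description.

2) $S$ is not compatible with $\sigma$. Then $P(\sigma,f)=P(\sigma,f-\chi_S)$, which is a face of $P(\tau,f-\chi_S)$. So $g=0$ on $\Gamma$, and we replace $\alpha$ by $\alpha^+$.

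3) $S\notin\sigma$ is compatible with $\sigma$. The affine function $s=f_\lambda(S)-x(S)$ is nonnegative on $\Gamma$, and $g=(\lambda_\alpha-s)_+$ on its lattice points. By \eqref{fibre} the part $s\ge\lambda_\alpha$ of $\Gamma$ has fibres $P(\sigma,f_\lambda-\lambda_\alpha\chi_S)$. So it is described by $\sigma$ and $A$, with $\alpha$ replaced by $\alpha^+$.

On the part $s\le\lambda_\alpha$ give the weight $s$ to $\alpha^+$, the weight $\lambda_\alpha-s$ to $\alpha^0$, and keep the other weights. The corresponding convex combination of $\sigma$-convex functions is $f_\lambda-s\chi_S$. For fixed $\lambda$ and $s$, the possible $x$ form the face of $P(\sigma,f_\lambda-s\chi_S)$ on which the inequality for $S$ is an equality. This face is $P(\sigma\cup\{S\},f_\lambda-s\chi_S)$. So this part is described by $\sigma\cup\{S\}$ and $A$, with $\alpha$ replaced by both $\alpha^0$ and $\alpha^+$. The new points $q$ are integral lifts of the old ones to one more coordinate, and the two lifts of $q_\alpha$ differ by a unit vector. Hence they span a unimodular simplex.

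Both parts are lattice polytopes. A part of smaller dimension than $\Gamma$ is not a maximal cell and is discarded.
\end{proof}

\subsection{Lengths of edges}

For an exchange pair $(T,T')$ of $\tau$ we define
$$\beta_\tau(T,T')=|T\setminus T'|\cdot|T'\setminus T|-\big[\,T\cap T'\in\tau\cup\{\emptyset\}\,\big].$$
This number is nonnegative.

\begin{df}\label{dAdm}
A pair $(\tau,f)$ with $f$ integral is {\bf admissible} if $\delta_f\ge\beta_\tau$ on all exchange pairs of $\tau$. A piece $(\tau,f,z)$ is admissible if $(\tau,f)$ is.
\end{df}

\begin{lem}\label{ample}
If $f$ is integral and strictly convex, then $(\{E\},f)$ is admissible.
\end{lem}

\begin{proof}
Let $h$ be the support function of $P(\{E\},f)$. Its domains of linearity are the maximal cones of $\Sigma_G$. The components of a set $S$ are pairwise compatible, so $h(\one_S)=f(S)$.

Let $a,b\notin S$ be distinct, with $S+a+b$ connected. The component of $S+a$ containing $a$ is not compatible with the component of $S+b$ containing $b$. So $\one_{S+a}$ and $\one_{S+b}$ lie in no common cone, while $\one_S$ and $\one_{S+a+b}$ do. As $f$ is integral, we get
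\begin{equation}\label{square}
f(S+a)+f(S+b)-f(S)-f(S+a+b)\ge1.
\end{equation}

Now let $T,T',j,l$ be as in Subsection \ref{ssGraph}. The sets $T\setminus T'$, $T'\setminus T$ and $(T\cap T')+j+l$ are connected. Enumerate $T\setminus T'$ as $a_1=j,a_2,\dots$ and $T'\setminus T$ as $b_1=l,b_2,\dots$, so that all initial segments are connected. Apply \eqref{square} to $a=a_r$, $b=b_s$ and
$$S=(T\cap T')\cup\{a_1,\dots,a_{r-1}\}\cup\{b_1,\dots,b_{s-1}\}.$$
The sum over all $r$ and $s$ telescopes to $\delta_f(T,T')\ge|T\setminus T'|\cdot|T'\setminus T|$.
\end{proof}

\section{Main theorem}\label{sMain}

We show how to pass from a $G$-structure with admissible pieces to a structure of the same kind for a graph with one vertex less. For a graph with a single vertex such a structure is a quadratic triangulation.

\subsection{Our setting}

Until the statement of Theorem \ref{main}, $G$ is a connected graph with $n\ge2$ vertices and $i$ is a fixed simplicial vertex. The graph $G'$ obtained by deleting $i$ is connected.

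A tube of $G'$ is \emph{attached} if it contains a neighbour of $i$. We also regard the empty set as attached, and as compatible with every tube. Since the neighbours of $i$ form a clique, two compatible attached sets are nested. For the same reason, the tubes of $G$ are the tubes of $G'$ and the sets $S+i$ with $S$ attached. A tube $T$ of $G$ is called a \emph{lift} of $T-i$. The definition of compatibility gives the following rule.

\medskip
\noindent$(*)$ \emph{Two tubes of $G$ are compatible if and only if they are lifts of compatible sets and are not of the form $S+i$, $S_1$ with $S\subsetneq S_1$ both attached.}
\medskip

Let $\tau$ be a tubing of $G$. The nonempty sets $T-i$, $T\in\tau$, form a tubing $\tau'$ of $G'$. Let $B=B_\tau\subset E-i$ be the largest attached set in $\tau\cup\{\emptyset\}$. Let $C=C_\tau\subset E-i$ be such that $C+i$ is the smallest tube of $\tau$ containing $i$. By $(*)$ we have $B\subset C$.

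\begin{df}
An attached set $S$ is {\bf active} for $\tau$ if it is compatible with $\tau'$ and $B\subset S\subset C$.
\end{df}

\begin{lem}\label{lifts}
Let $S$ be a tube of $G'$ compatible with $\tau'$. Its lifts compatible with $\tau$ are:
\begin{enumerate}
\item only $S$, if $S$ is not attached or $S\subsetneq B$;
\item only $S+i$, if $S$ is attached and $S\supsetneq C$;
\item both $S$ and $S+i$, if $S$ is active.
\end{enumerate}
The tube $\{i\}$ is compatible with $\tau$ if and only if $B=\emptyset$. Moreover $|\tau|=|\tau'|+[B=C]$.
\end{lem}

\begin{proof}
An attached $S$ is comparable with both $B$ and $C$, so the three cases are exhaustive. The claims on compatibility follow from $(*)$. Finally, an attached set $S$ satisfies both $S\in\tau\cup\{\emptyset\}$ and $S+i\in\tau$ exactly when $S=B=C$. This gives the count.
\end{proof}

For an exchange pair $(R,R')$ of $\tau'$ we always write
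$$W=R\cup R',\qquad J=R\cap R'.$$
At most one component of $J$ is attached. We denote it by $J_0$, and we put $J_0=\emptyset$ if there is none. The \emph{lower lift} of $(R,R')$ is the same pair viewed in $G$. The \emph{upper lift} is obtained by adding $i$ to those of $R,R'$ which are attached. An exchange pair of $\tau$ is \emph{vertical} if it has the form $(S+i,S_1)$ with $S\subsetneq S_1$ active.

\begin{lem}\label{pairs}\hskip 0pt
\begin{enumerate}
\item Every exchange pair of $\tau$ is vertical, or is the lower or the upper lift of an exchange pair of $\tau'$.
\item Any two nested active sets are joined by an increasing chain of active sets in which consecutive members give vertical pairs.
\item Let $(R,R')$ be an exchange pair of $\tau'$ with $R$ active. Then both lifts are exchange pairs of $\tau$, and $W$ is active. If $R'$ is attached, then $R'$ and $J_0$ are active too.
\item Let $(R,R')$ be an exchange pair of $\tau'$ with no active member. If $W$ is not attached or $W\subset B$, then the lower lift is an exchange pair of $\tau$. Otherwise $C$ is properly contained in each attached member, and the upper lift is an exchange pair of $\tau$.
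\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega\supset\tau$ be a wall. If $B_\omega\ne C_\omega$, then $B_\omega+i$ and $C_\omega$ are compatible with $\omega$ and do not belong to it. So they form its exchange pair, which is vertical. For (2), extend $\tau'$ and the two sets to a maximal tubing of $G'$. Let $S\subsetneq S_1$ be consecutive in its chain of attached sets, both lying between the given two. Add $i$ to the attached tubes containing $S_1$ and keep the other tubes. We get a wall containing $\tau$, with exchange pair $(S+i,S_1)$.

If $B_\omega=C_\omega=D$, then $\omega'$ is a wall of $G'$ containing $\tau'$, by the count in Lemma \ref{lifts}. Conversely, take any wall of $G'$ containing $\tau'$, and let $D$ be $B$ or $C$. Keep its tubes which are not attached or are contained in $D$, and take $S+i$ for $S=D$ and for its attached tubes $S\supset D$. This is a wall $\omega\supset\tau$ with $B_\omega=C_\omega=D$.

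In both situations the exchange pair of $\omega$ consists of the unique lifts, compatible with $\omega$, of the members of the exchange pair $(R,R')$ of $\omega'$. The set $D$ is compatible with $R$ and $R'$, which are not compatible with each other. So if $D$ contains one of them, then it contains $W$, and we get the lower lift. Otherwise $D$ is properly contained in each attached member, and we get the upper lift. This proves (1), and (4) follows by taking $D=B$ and $D=C$.

If $R$ is active, then $B\subsetneq R\subsetneq C$, because $R\notin\tau'$. So $D=C$ gives the lower lift and $W\subset C$, while $D=B$ gives the upper lift. If $R'$ is attached, then also $B\subset R'$, and hence $B\subset J_0$. The set $W$ and the components of $J$ belong to the wall of $G'$, so they are compatible with $\tau'$. This proves (3).
\end{proof}

If an exchange pair $(T,T')$ of $\tau$ is a lift of $(R,R')$, then
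\begin{equation}\label{mono}
\beta_\tau(T,T')\ge\beta_{\tau'}(R,R').
\end{equation}
Indeed, deleting $i$ does not increase the product of cardinalities, and $T\cap T'\in\tau\cup\{\emptyset\}$ implies $J\in\tau'\cup\{\emptyset\}$.

Given $f$, for an active set $S$ we define
$$u(S)=f(S+i)-f(S),\qquad v(S)=u(S)+|S|+[S=B].$$
The only active set in $\tau\cup\{\emptyset\}$ is $B$. Hence on a vertical pair $(S+i,S_1)$ we have
\begin{equation}\label{vert}
\delta_f=u(S)-u(S_1),\qquad\delta_f-\beta_\tau=v(S)-v(S_1).
\end{equation}
By Lemma \ref{pairs}(2), $u$ is nonincreasing on active sets if $f$ is $\tau$-convex, and $v$ is nonincreasing if $(\tau,f)$ is admissible.

Finally, let both members of an exchange pair $(R,R')$ of $\tau'$ be active. Since $f(J+i)=f(J_0+i)+f(J\setminus J_0)$, we obtain
\begin{equation}\label{uplow}
\delta_f(R+i,R'+i)=\delta_f(R,R')+u(R)+u(R')-u(W)-u(J_0).
\end{equation}

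\subsection{Admissibility of slices}

Let $f$ be $\tau$-convex and let $u(C)\le t\le u(B)$. For a tube $S$ of $G'$ compatible with $\tau'$ we define, according to the three cases of Lemma \ref{lifts},
\begin{equation}\label{ft}
f^t(S)=\begin{cases}
f(S)&\text{if $S$ is not attached or $S\subsetneq B$,}\\
f(S+i)-t&\text{if $S$ is attached and $S\supsetneq C$,}\\
f(S)-(t-u(S))_+&\text{if $S$ is active.}
\end{cases}
\end{equation}
On the other tubes we put $f^t=0$. The third expression is the minimum of the first two. It agrees with the first for $S=B$ and with the second for $S=C$. These statements remain true, with $f^t(\emptyset)=0$, if $B$ or $C$ is empty.

\begin{lem}\label{slice}
On $P(\tau,f)$ we have $u(C)\le x_i\le u(B)$. For $t$ in this interval the slice $x_i=t$ is $P(\tau',f^t)$. If $\sigma\supset\tau$ and $u(C_\sigma)\le t\le u(B_\sigma)$, then the functions $f^t$ defined by $\sigma$ and by $\tau$ agree on tubes compatible with $\sigma'$.
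\end{lem}

\begin{proof}
The bounds follow from $x(B)=f(B)$, $x(B+i)\le f(B+i)$ and from $x(C+i)=f(C+i)$, $x(C)\le f(C)$. By Lemma \ref{lifts}, the substitution $x_i=t$ turns the conditions defining $P(\tau,f)$ into those defining $P(\tau',f^t)$.

For the last claim it suffices to consider sets $S$ which are active for $\tau$ but not for $\sigma$. If $S\subsetneq B_\sigma$, then $u(S)\ge u(B_\sigma)\ge t$, and both definitions give $f(S)$. If $S\supsetneq C_\sigma$, then $u(S)\le u(C_\sigma)\le t$, and both give $f(S+i)-t$.
\end{proof}

\begin{lem}\label{sliceadm}
If $(\tau,f)$ is admissible and $t\in[u(C),u(B)]$ is an integer, then $(\tau',f^t)$ is admissible.
\end{lem}

\begin{proof}
Let $(R,R')$ be an exchange pair of $\tau'$. By \eqref{mono} it is enough to find a lift $(T,T')$ which is an exchange pair of $\tau$ and satisfies $\delta_{f^t}(R,R')\ge\delta_f(T,T')$.

1) No member is active. We take the lift from Lemma \ref{pairs}(4). For the lower lift, $f^t=f$ on all tubes involved. For the upper lift, $f^t(S)=f(S+i)-t$ for the attached members, for $S=W$, and, if both members are attached, for $S=J_0\supset C$. The terms with $t$ cancel. In both cases we have an equality.

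2) One member, say $R$, is active and $R'$ is not attached. As $u(W)\le u(R)$,
$$\delta_{f^t}(R,R')=\delta_f(R,R')+(t-u(W))_+-(t-u(R))_+\ge\delta_f(R,R').$$

3) Both members are active. Then $\delta_{f^t}(R,R')$ equals
$$\delta_f(R,R')+(t-u(W))_+-(t-u(R))_+-(t-u(R'))_++(t-u(J_0))_+ .$$
Consider this expression as a function of $t\in\R$. The numbers $u(R)$ and $u(R')$ lie between $u(W)$ and $u(J_0)$. For $t\le u(W)$ the function equals $\delta_f(R,R')$. For $t\ge u(J_0)$ it equals $\delta_f(R+i,R'+i)$, by \eqref{uplow}. In between it is concave. So it is never smaller than the minimum of these two values.

In the last two cases both lifts are exchange pairs of $\tau$ by Lemma \ref{pairs}(3).
\end{proof}

\subsection{Balancing the pieces}

\begin{df}
An admissible pair, or piece, is {\bf balanced} if $v$ is constant on its active sets.
\end{df}

Let $(\tau,f)$ be admissible and not balanced. Then $\mu=v(C)$ is the minimum of $v$, and $v(B)>\mu$. Let $\cS$ be the family of active sets with $v=\mu$. It does not contain $B$, so its members are tubes which are compatible with $\tau$ and do not belong to $\tau$. We enumerate them as $S^1,\dots,S^p$ in order of nonincreasing cardinality. For $0\le r\le p$ we put
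$$\cU_r=\{S^1,\dots,S^r\},\qquad f_r=f-\sum_{S\in\cU_r}\chi_S.$$
Every active set containing a member of $\cU_r$ belongs to $\cU_r$. Below, $u$ and $v$ always refer to the original pair $(\tau,f)$.

\begin{lem}\label{key}
Let $(T,T')$ be an exchange pair of $\tau$ with $\delta_{f_r}(T,T')<\beta_\tau(T,T')$. Then
$$\delta_{f_r}(T,T')=|T\setminus T'|\cdot|T'\setminus T|-1\quad\text{and}\quad T\cap T'\in\cS\setminus\cU_r.$$
Moreover, the pair is vertical or both its members belong to $\cU_r$.
\end{lem}

\begin{proof}
We go through the types listed in Lemma \ref{pairs}(1).

1) For an upper lift, every tube occurring in $\delta$ contains $i$ or is not attached. So $\delta_{f_r}=\delta_f$, and this case does not occur.

2) For a vertical pair $(S+i,S_1)$ we have $\delta_{f_r}-\delta_f=[S\in\cU_r]-[S_1\in\cU_r]$. So $S_1\in\cU_r$, $S\notin\cU_r$ and $\delta_f=\beta_\tau$. By \eqref{vert} we get $v(S)=v(S_1)=\mu$, that is $S\in\cS\setminus\cU_r$.

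3) For a lower lift $(R,R')$ we have
$$\delta_{f_r}-\delta_f=[W\in\cU_r]+[J_0\in\cU_r]-[R\in\cU_r]-[R'\in\cU_r].$$
If one member belongs to $\cU_r$, then so does $W$, by Lemma \ref{pairs}(3). Hence $R,R',W\in\cU_r$, $J_0\notin\cU_r$ and $\delta_{f_r}=\delta_f-1$. In particular $J_0$ is active, and $u(R)+u(R')-u(W)=\mu-|J|$.

Put $m=|R\setminus R'|\cdot|R'\setminus R|$. As $J\subsetneq C$, the set $J+i$ does not belong to $\tau$. So $\delta_f(R+i,R'+i)\ge m$, and \eqref{uplow} gives
\begin{equation}\label{est}
\delta_{f_r}(R,R')\ge m-1+\big(v(J_0)-\mu\big)+|J\setminus J_0|-[J_0=B].
\end{equation}
Suppose that $J_0=B$. Then $v(J_0)>\mu$, so the right hand side is at least $m-1+|J\setminus B|$. This is at least $\beta_\tau(R,R')$, both when $J=B$ and when $J\ne B$, a contradiction. So $J_0\ne B$. The left hand side of \eqref{est} is smaller than $m$, which forces $v(J_0)=\mu$ and $J=J_0$. Thus $J\in\cS\setminus\cU_r$.

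In cases 2) and 3) the value of $\delta$ has dropped by exactly one, and $T\cap T'\notin\tau\cup\{\emptyset\}$. This gives the formula for $\delta_{f_r}$.
\end{proof}

\begin{cor}\label{core}
All functions $f_r$ are $\tau$-convex, and $(\tau,f_p)$ is admissible.
\end{cor}

\begin{proof}
The exceptional value in Lemma \ref{key} is nonnegative, and $\cS\setminus\cU_p$ is empty.
\end{proof}

\begin{lem}\label{layer}
Let $0\le r<p$ and $S=S^{r+1}$. The pair $(\tau\cup\{S\},f_r)$ is admissible and balanced.
\end{lem}

\begin{proof}
An exchange pair $(T,T')$ of $\tau\cup\{S\}$ is also an exchange pair of $\tau$, and $\beta_{\tau\cup\{S\}}\le\beta_\tau$ on it. So we only have to consider pairs as in Lemma \ref{key}, and to show that for them $T\cap T'=S$.

The attached tube $T\cap T'$ lies in a wall together with $S$, so the two are nested. Active sets properly containing $S$ belong to $\cU_r$, hence $T\cap T'\subset S$. If the pair is vertical, then its member $(T\cap T')+i$ is compatible with $S$, and $(*)$ gives the equality. Otherwise $T,T'\in\cU_r$. These tubes are attached, compatible with $S$, and have at least $|S|$ elements. So both contain $S$, and again $T\cap T'=S$.

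We have $B_{\tau\cup\{S\}}=S$, and the active sets of $\tau\cup\{S\}$ are the active sets of $\tau$ containing $S$. On each of them the new value of $v$ is $\mu+1$. For sets properly containing $S$ the increase comes from $f_r$, and for $S$ itself it comes from the last term in the definition of $v$.
\end{proof}

\begin{prop}\label{balance}
If $P$ has a $G$-structure with admissible pieces, then it has a $G$-structure with balanced pieces.
\end{prop}

\begin{proof}
Take a piece $(\tau,f,z)$ which is not balanced. By Corollary \ref{core} we may apply Lemma \ref{peel} successively with the tubes $S^1,\dots,S^p$. The separated layers are balanced by Lemma \ref{layer}. The remaining piece $(\tau,f_p,z)$ is admissible, and for it the difference $v(B)-v(C)$ is smaller by one. We repeat this until the difference is zero, and then pass to the next piece.
\end{proof}

\subsection{Removing the vertex}

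From now on we also regard $P$ as a polytope in $\R^{E-i}\times\R^{k+1}$, by joining $x_i$ to the coordinates $z$.

\begin{prop}\label{remove}
If $P$ has a $G$-structure with balanced pieces, then it has a $G'$-structure with admissible pieces.
\end{prop}

\begin{proof}
The new pieces are the slices $(\tau_\alpha',f_\alpha^t,(t,z_\alpha))$ of the old ones, for all integers $t$ in the interval from Lemma \ref{slice}. They partition the lattice points of $P$, and they are admissible by Lemma \ref{sliceadm}. It remains to construct the subdivision.

Number the old pieces $1,\dots,N$ so that $|B_{\tau_\alpha}|$ is nonincreasing in $\alpha$. Let $u_\alpha$ be the function $u$ of the piece $\alpha$, and let $c_\alpha$ be the constant value of its function $v$. The \emph{level} of a point of $\alpha$ is $\ell=c_\alpha-x_i$. At such a point we put
$$g=\sum_{h=0}^{n}\sum_{a=0}^{N}\big(\ell-h-[\alpha\le a]\big)_+ .$$
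We check that Lemma \ref{cut} applies to $g$, and that the new cells have descriptions.

Let $\Gamma$ be a maximal cell with a description $(\sigma,A)$. We write $B=B_\sigma$ and $C=C_\sigma$. For $\alpha\in A$ we have $B_{\tau_\alpha}\subset B$, and every set active for $\sigma$ is active for $\tau_\alpha$. Since $\alpha$ is balanced, for $S$ active for $\sigma$ we get
\begin{equation}\label{same}
u_\alpha(S)=c_\alpha-|S|\ \text{ if }S\ne B,\qquad u_\alpha(B)=c_\alpha-|B|-[\alpha\le a_0],
\end{equation}
where $a_0$ is the number of all old pieces $\alpha$ with $|B_{\tau_\alpha}|\ge|B|$.

1) Suppose that $B=C$. Then $x_i=u_\alpha(B)$ on $P(\sigma,f_\alpha)$. So $g$ is constant over each $q_\alpha$, and on $\Gamma$ it is the restriction of a nonnegative affine function. The cell is not cut. By Lemma \ref{slice} it is described by $\sigma'$ and the slices of the pieces $\alpha\in A$ at $t=u_\alpha(B)$. Condition 2 of Definition \ref{dStr} still holds. Indeed, $x_i=x(B+i)-x(B)$, so the maps $q_\sigma$ and $q_{\sigma'}$ differ by an isomorphism of lattices.

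2) Suppose that $B\ne C$. Put $c_\lambda=\sum\lambda_\alpha c_\alpha$ and $\lambda_{\le a}=\sum_{\alpha\le a}\lambda_\alpha$, with sums over elements of $A$. The level extends to the affine function $\ell=c_\lambda-x_i$ on $\Gamma$, and $g$ is the restriction of
$$\gamma_\Gamma=\sum_{h,a}(\ell-h-\lambda_{\le a})_+ .$$
By \eqref{fibre}, \eqref{same} and Lemma \ref{slice}, the functions $(\lambda,\ell)$ map $\Gamma$ to the polytope
$$\Omega=\Big\{(\lambda,\ell):\ \lambda_\alpha\ge0,\ \sum\lambda_\alpha=1,\ |B|+\lambda_{\le a_0}\le\ell\le|C|\Big\}.$$
The fibre over $(\lambda,\ell)$ is $P(\sigma',F_{\lambda,\ell})$, where $F_{\lambda,\ell}=(f_\lambda)^{c_\lambda-\ell}$ is defined by \eqref{ft} for the tubing $\sigma$. For an active set $S\ne B$ formula \eqref{same} gives
$$F_{\lambda,\ell}(S)=f_\lambda(S)-(|S|-\ell)_+ .$$
For all other tubes compatible with $\sigma'$ the value $F_{\lambda,\ell}(S)$ is affine on $\Omega$. Thus $F_{\lambda,\ell}$ depends affinely on $(\lambda,\ell)$ between any two consecutive integral levels.

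The functions $h+\lambda_{\le a}$ are nondecreasing in the lexicographic order of $(h,a)$, and $\Omega$ is the region between the graphs of two of them. So their graphs cut $\Omega$ into regions
$$h+\lambda_{\le a-1}\le\ell\le h+\lambda_{\le a},\qquad a\in A.$$
Such a region is a unimodular simplex. Its vertices are $(e_\alpha,h+1)$ for $\alpha\le a$ and $(e_\alpha,h)$ for $\alpha\ge a$, where $\alpha\in A$. The domains of linearity of $\gamma_\Gamma$ are the preimages of these simplices.

Fix one simplex. At each of its vertices $F$ agrees with the function of a new piece on tubes compatible with $\sigma'$, by Lemma \ref{slice}. In particular it is $\sigma'$-convex there. Since $F$ is affine on the simplex, Proposition \ref{nef}(3) shows that the preimage is the convex hull of the fibres over the vertices. So it is a lattice polytope, and it satisfies condition 1 of Definition \ref{dStr} for $\sigma'$ and these new pieces.

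The points $q_\alpha$ span a unimodular simplex and the numbers $c_\alpha$ are integers. Hence our simplex is also unimodular in the coordinates $(q_\sigma,x_i)$. As $B\ne C$, the map $T\mapsto T-i$ is a bijection from $\sigma$ to $\sigma'$. So $(q_\sigma,x_i)$ and $q_{\sigma'}$ differ by an isomorphism of lattices, and condition 2 follows.
\end{proof}

We can now put the two operations together.

\begin{thm}\label{main}
Let $G$ be a connected chordal graph on $E$, and let $Z\subset\R^k$ be a lattice polytope with a quadratic triangulation. For each tube $T$ let $z\mapsto f_z(T)$ be an affine function on $\R^k$ with integer coefficients. Suppose that $f_z$ is strictly convex for every lattice point $z\in Z$. Then
$$P=\{(x,z):\ z\in Z,\ x\in P(\{E\},f_z)\}$$
is a lattice polytope with a quadratic triangulation.
\end{thm}

\begin{proof}
By Proposition \ref{nef}(3), the preimage in $P$ of a simplex of the triangulation of $Z$ is the convex hull of the fibres over its vertices. These preimages form a subdivision of $P$ into lattice polytopes. It is regular and flag, because the triangulation of $Z$ is. Together with the pieces $(\{E\},f_z,z)$, for $z\in Z\cap\Z^k$, it is a $G$-structure. The pieces are admissible by Lemma \ref{ample}.

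If $G$ has at least two vertices, we choose a simplicial vertex. Propositions \ref{balance} and \ref{remove} give a $G'$-structure with admissible pieces, and $G'$ is again connected and chordal. We continue until one vertex is left. Then the only tube is the whole vertex set, each $P(\sigma,f_\alpha)$ is a point, and $q_\sigma$ is the identity. By Definition \ref{dStr} all maximal cells are unimodular simplices.
\end{proof}

\begin{cor}\label{cayley}
Let $G$ be a chordal graph and let $P_1,\dots,P_m$ be lattice polytopes with normal fan $\Sigma_G$. Then their Cayley sum has a quadratic triangulation. In particular, Conjecture \ref{conj} holds for every lattice polytope with normal fan $\Sigma_G$.
\end{cor}

\begin{proof}
If $G$ is connected, write $P_a=P(\{E\},f_a)$ with $f_a$ integral and strictly convex. Apply the theorem to $Z=\conv(e_1,\dots,e_m)$ and $f_z=\sum z_af_a$. In general each $P_a$ is a product of polytopes corresponding to the components of $G$. We apply the theorem once for each component, taking as $Z$ the polytope obtained in the previous step.
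\end{proof}

\begin{cor}
Let $L_1,\dots,L_m$ be ample line bundles on the toric variety $X$ of $\Sigma_G$, where $G$ is chordal and the ground field is arbitrary. The ring
$$\bigoplus_{d_1,\dots,d_m\ge0}H^0(X,L_1^{d_1}\otimes\dots\otimes L_m^{d_m})$$
is generated by the monomial sections of $L_1,\dots,L_m$. The ideal of relations has a quadratic Gr\"obner basis with squarefree leading terms. In particular, the ring is Koszul.
\end{cor}

\begin{proof}
This is the semigroup ring of the lattice points in the cone over the Cayley sum of the polytopes of the $L_a$. A unimodular triangulation shows that it is generated in degree one. The Stanley--Reisner ideal of a regular unimodular triangulation is an initial ideal of the toric ideal \cite[Chapter 8]{St96}, and it is quadratic if the triangulation is flag.
\end{proof}

\section{Polymatroids}\label{sPoly}

\subsection{Complete graphs and stars}

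Let $\rho$ be an integer function on subsets of $E$ with $\rho(\emptyset)=0$. It is \emph{strictly submodular} if
$$\rho(S)+\rho(T)>\rho(S\cup T)+\rho(S\cap T)$$
whenever neither of $S,T$ contains the other.

\begin{cor}\label{poly}
If $\rho$ is strictly submodular, then the base polytope
$$\{y\in\R^E:\ y(E)=\rho(E),\ y(S)\le\rho(S)\text{ for all }S\}$$
has a quadratic triangulation. If $\rho$ is also strictly increasing, then so does the independence polytope
$$\{y\in\R^E:\ y\ge0,\ y(S)\le\rho(S)\text{ for all }S\}.$$
\end{cor}

\begin{proof}
In the complete graph on $E$ every nonempty set is a tube. So $f=\rho$ is strictly convex, and $P(\{E\},f)$ is the base polytope.

For the second claim take the star with centre $0$ and set of leaves $E$. Put $f(\{j\})=0$ for $j\in E$, and $f(T)=\rho(E\setminus T)$ for tubes $T$ containing $0$. The substitution $x_j=-y_j$, $x_0=y(E)$ identifies $P(\{E+0\},f)$ with the independence polytope. The exchange pairs are $(U-j,U-l)$ and $(U-j,\{j\})$, where $0\in U$ and $j,l\in U$ are distinct leaves. For $S=E\setminus U$ the values of $\delta_f$ on them are
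$$\rho(S+j)+\rho(S+l)-\rho(S)-\rho(S+j+l)\quad\text{and}\quad\rho(S+j)-\rho(S).$$
Both are positive. Complete graphs and stars are chordal, so Corollary \ref{cayley} applies.
\end{proof}

\subsection{Example}

Let $\Pi_n$ be the standard permutohedron, that is the Minkowski sum of the segments $\conv(e_j,e_l)$ for $1\le j<l\le n$. Its function $\rho(S)=\binom n2-\binom{n-|S|}2$ is strictly submodular, and it stays so after adding any submodular function. Corollary \ref{poly} gives the following statement, which was proved in \cite{BS} when $Q$ is a graphical zonotope.

\begin{cor}
For every integral polymatroid base polytope $Q\subset\R^n$, the Minkowski sum $Q+\Pi_n$ has a quadratic triangulation.
\end{cor}

Let $Q\subset\R^7$ be the base polytope of the Fano matroid. It has no quadratic triangulation \cite{DFMR,BCLLM}, although $dQ+\Pi_7$ has one for every integer $d\ge0$. So in Theorem \ref{main} strict convexity cannot be replaced by convexity.

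\begin{rem}
Chordality was used only to find a simplicial vertex at each step. The smallest graph to which the argument does not apply is the cycle of length four.
\end{rem}

\end{document}
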